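# Topological elementary equivalence of semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two finite families of semialgebraic subsets of $\mathbf R^n$ are topologically elementarily equivalent if they satisfy the same homeomorphism-invariant first-order sentences over the reals. This relation has been characterized for closed sets and for regular families in the plane, and for regular closed sets in $\mathbf R^3$. We characterize it for all families in all dimensions. The complete invariant consists of a finite aperiodic automaton and of the number of points of each local type, local types being defined by the same invariant of the links. Hence the relation is decidable in every dimension. We also show that a sentence invariant under semialgebraic homeomorphisms is invariant under all homeomorphisms.

*Mathematics Subject Classification.* 03C64, 03C13, 14P10, 57Q05, 68P15.

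*Key words.* Semialgebraic set, topological query, elementary equivalence, PL topology.

Our aim is theorem 2.1 in §2, which classifies semialgebraic sets up to topological elementary equivalence.

## §1. Patterns and first-order sentences

In this section we define the invariant, show that sentences detect it (lemma 1.2), and prepare a tool for proving that they detect nothing else (lemma 1.3).

Sets, maps and isotopies are semialgebraic over $\mathbf R$ unless we call them *topological*. Two theorems let us pass to PL topology.

- A finite family of subsets of a compact set can be triangulated, and this is effective over $\mathbf Q$ [B-P-R].
- A homeomorphism between compact polyhedra with finite families of subpolyhedra is isotopic, through such homeomorphisms, to a PL one. This is the semialgebraic Hauptvermutung ([S-Y], and theorem 2.1 of [Sh] with its complement).

So the basic facts of [R-S] hold semialgebraically. We use invariance of links, collars, regular neighborhoods and the disc theorem. We also use that the closed complement of an $n$-ball in $S^n$ is a ball, and that an orientation-preserving homeomorphism of a ball is isotopic to the identity.

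A *pattern* on an oriented manifold is a map to a finite set of colors with semialgebraic fibers. An *isomorphism* of patterns is a homeomorphism preserving colors and orientation. Subsets $X_1,\dots,X_k$ of $\mathbf R^n$ give a pattern on $S^n=\mathbf R^n\cup\{\infty\}$: the color of $x$ is $\{i:x\in X_i\}$, and $\infty$ has a color of its own. The *link* $\operatorname{lk}x$ is the pattern on a small sphere about $x$.

A *sentence* is a first-order sentence in the language of ordered fields, with real parameters and one predicate for each color. Its truth value on a pattern $A$ is written $T(A)$. A *query* on $S^n\subset\mathbf R^{n+1}$ is a sentence with equal values on isomorphic patterns.

A *letter* is a triple $e=(a,w,b)$ of colors, not all equal. Set $\bar e=(b,w,a)$ and $\overline{e_1\cdots e_k}=\bar e_k\cdots\bar e_1$. A *graph* consists of finitely many colored *states* and a set of *edges* $(p,e,p')$, where $p$ has color $a$ and $p'$ has color $b$. With each edge $(p,e,p')$ it contains $(p',\bar e,p)$. Graphs are assumed connected. A *morphism* is a map of states preserving colors and edges. A graph is *reduced* if it satisfies the following.

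(a) If $(p,e,p')$ and $(p,e,p'')$ are edges then $p'=p''$.

(b) If $u$ is a word and some $u^k$, $k\ge1$, labels a closed path at $p$, then so does $u$.

**Lemma 1.1.** *Every graph $G$ has a computable reduced quotient through which all morphisms from $G$ to reduced graphs factor. The only morphism of a reduced graph to itself is the identity.*

*Proof.* If (a) fails, identify $p'$ and $p''$. If (a) holds and (b) fails, identify the ends of the path labelled $u$. Repeat until both hold. A morphism to a reduced graph factors through each step. Under (a), words act by partial injections, and (b) can be tested in the finite monoid of these maps.

Let $\phi$ be an endomorphism of a reduced graph, and let $u$ label a path from $z$ to $\phi(z)$. Then $u$ leads from $\phi^i(z)$ to $\phi^{i+1}(z)$ for all $i$. Since $u$ acts injectively on a finite set, some $u^k$ fixes $z$. By (b), $\phi(z)=z$. ∎

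We therefore identify isomorphic reduced graphs. The first operation in the proof is Stallings folding [St]. Condition (b) is the one relating aperiodic automata to pure subgroups in [B-M-M-W].

Let $A$ be a pattern on a connected $n$-manifold, $n\ge1$; we ignore boundary points here. A *chamber* is a component of the set where $A$ is locally constant. A *wall point* with letter $(a,w,b)$ has a neighborhood topologically of the form $\mathbf R^{n-1}\times\mathbf R$, centered at the point and colored $a,w,b$ according to the sign of the last coordinate. In a triangulation, each point of an open $(n-1)$-simplex is a wall point or lies in a chamber, and such points are dense among the wall points.

The chambers are the states of a graph $G(A)$, in which each wall point gives an edge between the chambers on its two sides. Let $Z(A)$ be the reduced quotient. The *state* of a chamber means its image in $Z(A)$.

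We define the *census* $\operatorname{cs}A$ of a pattern on $S^n$ by induction. For $n=1$ it is the isomorphism class of $A$. Let $n\ge2$. For $x\in S^n$, inclusion of chambers induces a morphism $f_x:Z(\operatorname{lk}x)\to Z(A)$. The *type* of $x$ is
$$\big(A(x),\ \operatorname{cs}\operatorname{lk}x,\ f_x\big).$$
The census consists of $Z(A)$ and the *multiplicity* of each type, that is, the number in $\mathbf N\cup\{\infty\}$ of points having it. The type is constant on each open simplex of a triangulation, so only finitely many types occur.

**Lemma 1.2.** *If $\operatorname{cs}A\ne\operatorname{cs}B$, then some query without parameters separates $A$ from $B$.*

*Proof.* Let $Z$ be a reduced graph and $z$ a state. We first construct a formula $\lambda_{Z,z}(x)$ which says that $x$ lies in a chamber and that some morphism $G(A)\to Z$ sends this chamber to $z$.

The changes of color along the shorter great arc from $y$ to $y'$ spell a word. By (b), the transition monoid of $Z$ has no non-trivial subgroup. The languages accepted by such an automaton are first-order definable in the ordered set of positions of a word ([Sc], [M-P]). So some formula $\rho_{z,z'}(y,y')$ says that the word of the arc labels a path from $z$ to $z'$.

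For $(y,y')$ in a dense open set, the arc leaves the chambers only at wall points, and crosses the walls transversally. Its word then labels a path in $G(A)$. Conversely each edge of $G(A)$ comes from an open set of short arcs.

Say that a point $y$ of a chamber has *guess* $z'$ if $\rho_{z,z'}$ holds on a dense subset of a neighborhood of $(x,y)$. Let $\lambda_{Z,z}(x)$ say the following:

- $x$ has guess $z$;
- each point of a chamber has exactly one guess, which has the color of the point;
- for a dense set of pairs $(y,y')$, the word of the arc leads from the guess of $y$ to that of $y'$.

Guesses are locally constant, so under these conditions they define a morphism. Conversely, if the morphism exists, the guesses are its values.

Now we use induction on $n$. For $n=1$ a query can list the cyclic sequence of colors. Let $n\ge2$. If $Z(A)\ne Z(B)$, then by lemma 1.1 there is no morphism $G(A)\to Z(B)$, or none $G(B)\to Z(A)$. The formulas $\lambda$ detect this. Assume $Z(A)=Z(B)=Z$. By lemma 1.1, $\lambda_{Z,z}$ defines the chambers of state $z$ in both patterns.

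Two different types are separated by an invariant formula in $x$. This is clear if their colors differ. If the censuses of the links differ, apply a separating query to all small spheres about $x$. Otherwise the two morphisms $f,f':Z'\to Z$ differ at some state $z'$. Then say that every small sphere about $x$ has a point satisfying $\lambda_{Z',z'}$ in that sphere and $\lambda_{Z,f(z')}$ in $S^n$. These formulas are invariant by invariance of links.

Only finitely many types occur in $A$ or $B$. Hence each of them is defined in both patterns by one invariant formula. A difference of multiplicities is then expressed by saying that exactly $k$ points satisfy that formula. ∎

A *code* is a finite relational structure whose universe is the disjoint union of a non-empty set of *constants* in $\mathbf R-(0,1)$ and a linearly ordered set of *slots*. A *placement* is an increasing map from the slots to $(0,1)$. It turns the universe and the relations of the code into finite relations on $\mathbf R$.

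For codes with the same vocabulary and constants, $\mathfrak A\equiv_q\mathfrak B$ means that the second player wins the Ehrenfeucht–Fraïssé game of $q$ rounds in which each constant must be answered by itself. This relation is preserved by ordered sums, and it holds between linear orders of length at least $2^q$.

The next lemma is a form of the collapse theorems of [B-D-L-W] and [B-L]. We repeat their argument because we need uniformity in certain additional predicates, which we call *auxiliary*.

**Lemma 1.3.** *Let $\psi$ be a first-order sentence with real parameters in the language of ordered fields, the vocabulary of codes, and auxiliary predicates. There is $q$ with the following property. For any semialgebraic interpretation of the auxiliary predicates and any $\mathfrak A\equiv_q\mathfrak B$, the sentence $\psi$ has the same value for some placement of $\mathfrak A$ and some placement of $\mathfrak B$.*

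*Proof.* Let $U$ denote the universe of a placed code. We may assume that the relations of the code have only variables as arguments. We claim that every formula is equivalent to one built from relations of the code and semialgebraic relations, using Boolean operations and quantifiers over $U$. Moreover the quantifier rank is bounded independently of the auxiliary sets.

Consider $\exists x\,\phi(x,y)$, where $\phi$ already has this form and has rank at most $r\ge1$. Witnesses in $U$ need no treatment. For witnesses outside $U$, add the condition $x\notin U$ and replace the atoms of the code containing $x$ by "false". Now $x$ occurs only in finitely many semialgebraic relations $\alpha(x,y,u)$ with $u\in U^r$.

Choose finitely many semialgebraic functions $f_i(y,u)$, at least one, whose values include the boundary points of all the sets $\alpha(\cdot,y,u)$. If there is a witness, there is one of the form
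$$\tfrac12\big(f_i(y,u)+f_j(y,u')\big)+\delta,\qquad u,u'\in U^r,\quad\delta\in\{-1,0,1\}.$$
Substituting these terms and taking the disjunction over $i,j,\delta$ gives rank at most $3r$. The claim follows.

Let $q$ be the resulting bound for $\psi$. By Ramsey's theorem there is an infinite increasing sequence in $(0,1)$ with the following property. Each semialgebraic relation in the new sentence, with constants substituted for any of its arguments, depends on this sequence only through the order type of the remaining arguments. Place both codes in the sequence. Then a winning strategy preserves all the atoms, and hence the value of $\psi$. ∎

**Remark 1.4.** Suppose that a formula defines a pattern from $a+b$ increasing numbers, of which the first $a$ are distinguished. Suppose that the value of a sentence $T$ on this pattern depends only on $(a,b)$. By lemma 1.3 this value is constant for $a,b\ge N$. Here $N$ depends on $T$ and the formula, but not on the auxiliary sets used in the formula.

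## §2. Topological elementary equivalence

Kuijpers, Paredaens and Van den Bussche [K-P-V] introduced the problem of determining when two semialgebraic sets have the same first-order topological properties. It belongs to the theory of spatial databases; see the survey [K-V]. The census solves it.

**Theorem 2.1.** *For patterns $A$ and $B$ on $S^n$, $n\ge1$, the following are equivalent.*

1. *$\operatorname{cs}A=\operatorname{cs}B$.*
2. *$T(A)=T(B)$ for every query $T$.*
3. *$T(A)=T(B)$ for every sentence $T$ without parameters which has equal values on topologically isomorphic patterns.*

**Complement.** *These conditions are decidable for patterns defined over $\mathbf Q$. Every query has equal values on topologically isomorphic patterns.*

The equivalence was characterized in [K-P-V] for one closed set in the plane, in [G-Se] for the planar families called regular there, and in [G-K] for one regular closed set in $\mathbf R^3$. The queries on closed planar sets are described in [B-K-L-V-W]. To my knowledge no characterization was known for arbitrary planar sets, for arbitrary closed sets in $\mathbf R^3$, or in any higher dimension.

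The earlier characterizations transform one set into the other by cuts and pastings which no query notices. In higher dimensions this is hard to do at a singular point, because each intermediate link must again bound a suitable pattern. We use cutting and pasting only to add doubles, which always bound (theorem 2.2). Then we pass from $A$ to $B$ in one step (theorem 2.3). The relation between doubles that we use is familiar from the theory of SK-groups [K-K-N-O]. Hiding a matching in a long collar is a device of locality proofs such as [G-Sc].

A *patch* is a pattern on a ball which is a product on a collar of the boundary. Let $m\ge2$ and $M=S^m\times[0,1]$. We call $S^m\times\{0\}$ the *bottom* and $S^m\times\{1\}$ the *top*. A *bubble* is a patch $C$ of dimension $m+1$ with a chosen *base chamber* in $\partial C$.

Let $W$ be a pattern on $M$ which is a product near the bottom, and let $p$ be a chamber of the bottom with the color of the base chamber. Then $W+_pC$ denotes the boundary connected sum along discs in these two chambers. It is a pattern on $M$, defined up to homeomorphisms fixing the top. The order of several such sums is immaterial.

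For an $m$-dimensional patch $Y$ set $bY=Y\times[0,1]$. Its boundary is the double $DY$. Let $K$ be a pattern on $S^m$. A *labelling* of $Y$ is a morphism $G(Y)\to Z(K)$. It gives states to the chambers of $Y$ and $DY$, and it gives types to the interior points of $Y$. A labelled patch is *admissible* for $K$ if all these types have infinite multiplicity in $K$.

**Theorem 2.2.** *Let $T$ be a sentence on patterns on $M$ which is invariant under homeomorphisms fixing the top pointwise. Let $Y$ be admissible for $K$, and let $p$ have the same state as the base chamber of $bY$. Then*
$$T\big(K\times[0,1]+_pbY\big)=T\big(K\times[0,1]\big).$$

We apply this to patterns $A$ on $S^n$ through the following operations, called *insertions*. If $m=n$ and $A=K$, replace $A$ by the bottom of $K\times[0,1]+_pbY$.

Let $2\le m<n$. Suppose that an $n$-ball in $S^n$ is identified with a join $\sigma*S^m$, where $\sigma$ is a simplex, and that off $\sigma$ the pattern in this ball is the pull-back of $K$. With $c$ the barycenter of $\sigma$, write
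$$\sigma*S^m=\partial\sigma*(c*S^m),\qquad c*S^m=c*(\text{bottom})\cup M.$$
A pattern on $M$ then gives a pattern on $\sigma*S^m-\sigma$ by coning and joining, and $K\times[0,1]$ gives the original one. Replace $K\times[0,1]$ by $K\times[0,1]+_pbY$, and keep the colors on $\sigma$.

In the next theorem a formula defining a pattern means one formula for each color.

**Theorem 2.3.** *Let $A$ and $B$ be patterns on $S^n$ with the same census, and let $z$ be a state of $Z(A)$. There is a formula $\Phi$ with auxiliary predicates such that, for every $q$, there are an interpretation of these predicates and codes $\mathfrak A\equiv_q\mathfrak B$ with the following properties.*

*(i) For each placement $\iota$ of either code, $\Phi$ defines a pattern $\Phi_\iota$ on $\mathbf R^n$ which is constant outside a compact subset of $(0,1)^n$. For each code there are homeomorphisms $h_\iota$, supported in $[0,1]^n$ and depending continuously and semialgebraically on $\iota$, such that $\Phi_\iota\circ h_\iota$ does not depend on $\iota$.*

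*(ii) Extend these patterns to $S^n$ so that $\infty$ lies in a chamber. Up to isomorphism, those of $\mathfrak A$ are obtained from $A$ by insertions, and those of $\mathfrak B$ from $B$. The chamber of $\infty$ has state $z$.*

Write $2.1_n$ for the implication (1)$\Rightarrow$(2) in dimensions at most $n$. Write $2.2_n$ for theorem 2.2 with $m\le n$, and $2.3_n$ for theorem 2.3 in dimensions at most $n$. We prove the three together by induction. For $n=1$ the patterns are isomorphic, so $2.1_1$ is trivial. So is $2.3_1$, since the pattern itself can be taken as auxiliary data.

*Proof that $2.1_{n-1}$ implies $2.2_n$.* Scaled copies of a bubble can be placed along a line in the bottom by one formula, with $W$ and the bubble as auxiliary data. By remark 1.4 there is $N$, depending only on $T$, such that
$$T(W+_paC)\ \text{ does not depend on }a\ge N.\tag{$*$}$$

A *half-ball* is an $(m+1)$-ball $H\subset M$ which misses the top and meets the bottom in an $m$-ball. Its frontier $F$ in $M$, called the *front*, is required to be a proper $m$-ball with a bicollar on which the pattern is a product. A *cap* of $F$ is an $m$-ball cut off from $F$ by a proper $(m-1)$-ball. A *tube* is a thin regular neighborhood in $M$ of an arc in the bottom.

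*Twisting.* Let $g$ be an automorphism of the pattern on the front of $H$, and extend it to a homeomorphism $\hat g$ of $H$. We show that replacing $W|_H$ by $W\circ\hat g$ does not change $T$.

Choose an isotopy $g_t$ of $F$ from the identity to $g$; it need not preserve colors. The pattern $(x,t)\mapsto W(g_t(x))$ on $F\times[0,1]$ equals $W|_F$ at both ends. In the outer collar of $F$, going inward, put $a$ copies of this layer and then $b$ reversed copies. The result is defined by one formula from the $a+b$ levels.

Since $W\circ g=W$ on $F$, the new pattern in the collar is $W(G_s(x))$, where $G_s$ is a path of homeomorphisms from the identity to $g^{a-b}$. Straightening the collar shows that we have replaced $W|_H$ by $W\circ\hat g^{\,b-a}$. Remark 1.4, with $b=a$ and $b=a+1$, proves the assertion.

We obtain automorphisms as follows. Suppose that $F$ has disjoint caps $F_1,\dots,F_k$, in this cyclic order if $m=2$, and that the pattern is constant near the closure of their complement. Then any isomorphisms $F_i\to F_{i+1}$, $i\in\mathbf Z/k$, respecting the parts in $\partial F$, extend to an automorphism of $F$. Indeed they extend over the boundary of the complementary ball by the disc theorem, and then over that ball by coning.

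*Exchange.* Let $H_1,H_2$ be disjoint half-balls and $g$ an isomorphism between their fronts. Suppose that a boundary point $x$ of the first front is joined to $g(x)$ by an arc which lies in one chamber of the bottom and otherwise misses the half-balls. Then $H_1$ and $H_2$ can be exchanged by means of $g$ without changing $T$. To see this, join them by a tube along the arc and twist the union, with $k=2$ and the maps $g,g^{-1}$.

*Budding.* Suppose that the bottom of $W$ contains a patch $P=E\times[0,1]$, where $E$ is a patch, and that the product structure extends to a neighborhood of $P$. Let $E$ be constant near $x\in\partial E$. We show
$$T(W+bP)=T(W),$$
where both chambers of the sum are those containing $\{x\}\times[0,1]$.

Take two nearby disjoint intervals $I_1,I_2$ of equal length in $[0,1]$, and set $H_i=E\times I_i\times[0,\epsilon]$. Let $x_i$ be the point of the bottom given by $x$ and the midpoint of $I_i$. We identify these two half-balls by translation. Reflection of $I_i$ preserves their colors, reverses their orientation and fixes $x_i$.

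Remove from the front of $H_i$ a small symmetric cap about $x_i$, and call the remainder $F_i'$. Let $N_i=F_i'\times[0,\delta]$ be its thin outer collar. The front of $N_i$ consists of an inner copy of $F_i'$, an outer copy, and a side of constant color. This side borders a channel leading out from $x_i$.

Join the sides of $N_1$ and $N_2$ by a tube of constant color which runs through the two channels and beside $\{x\}\times[0,1]$. If $m=2$, attach it in each channel to the bank nearer to the other half-ball. The union $H$ of $N_1$, $N_2$ and the tube is a half-ball. Its front has four caps, which for $m=2$ occur in the cyclic order
$$\text{inner}_1,\quad\text{outer}_1,\quad\text{outer}_2,\quad\text{inner}_2.$$
Map each cap to the next by the identity or by the reflection, whichever preserves orientation, and twist $H$.

Before the twist, each inner cap was joined by a product to its outer cap. Afterwards the two inner caps are joined to each other. The joining map is the identity or the reflection, and both extend over $H_2$. Hence $H_1$, $H_2$ and the product between them form a bubble, isomorphic to the double of $H_1$ along its front. This double is $bP$. Through the channels, the chamber surrounding the bubble reaches a line parallel to $\{x\}\times[0,1]$ and outside $H$.

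Do this at $N$ disjoint pairs of intervals. We obtain a pattern $W'+N\,bP$, with all the bubbles in the chamber of that line. By $(*)$ we may add one more bubble at a point of the line. Undoing the $N$ twists gives $W+bP$, as required.

From now on $W$ ranges over the patterns obtained from $K\times[0,1]$ by adding finitely many bubbles at chambers of $K$.

*Crossing a wall.* Let $(p,e,p')$ be an edge of $G(K)$ and $(c,e,c')$ an edge of $G(\partial C)$. Write $C_c$ for $C$ with base chamber $c$. Then
$$T(W+_pC_c)=T(W+_{p'}C_{c'}).\tag{$**$}$$

Indeed, let $P_e$ be the $m$-dimensional patch with a single flat wall $e$. Let $H_1$ be a small half-ball of $W$ at a wall point giving the first edge. Let $H_2$ be the closed complement in $C$ of a small half-ball at a wall point giving the second. Both fronts are copies of $P_e$. Since $m\ge2$, there is an isomorphism between them which matches the side of $p$ with that of $c$.

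Form the sum near $H_1$ and inside the small half-ball of $C$, and exchange $H_1$ and $H_2$. We obtain $W$ with $H_1$ replaced by $H_2$, together with a bubble $bP_e$ beside the wall. This bubble can be deleted by budding. The other sum leads to the same pattern, which proves $(**)$.

*Change of chamber.* For chambers of $K$ of the same color, write $p\approx p'$ if $T(W+_pC)=T(W+_{p'}C)$ for all $W$ and $C$. We show that $G(K)/{\approx}$ is reduced.

Let $e[C]$ be $bP_e$, based on the first side of its wall and with $C$ added on the second side. For an edge $(p,e,p')$, formula $(**)$ and budding give
$$T(W+_pe[C])=T(W+_{p'}C+_{p'}bP_e)=T(W+_{p'}C).$$
This proves (a). Define $u[C]$ for a word $u$ by iteration. Then $T(W+_pu[C])=T(W+_{p'}C)$ whenever $u$ labels a path from $p$ to $p'$ in the quotient.

Suppose also that $u^k$ labels a closed path at $p$. The bubble $u^a[C]$ is $C$ surrounded by $a$ copies of a fixed half-shell, so remark 1.4 applies to it. For large $l$,
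$$T(W+_pC)=T(W+_pu^{kl}[C])=T(W+_pu^{kl+1}[C])=T(W+_{p'}C).$$
This proves (b). By lemma 1.1, chambers with the same state are equivalent.

Now give a bubble $C$ a morphism $G(\partial C)\to Z(K)$, and add it only at chambers with the state of its base. The graph $G(\partial C)$ is connected, and each edge of $Z(K)$ comes from $G(K)$. So by $(**)$ the value $T(W+C)$ depends on neither of the two chambers.

Call such a bubble *null* if $T(W+C)=T(W)$ for all $W$, and use the same word for formal sums of bubbles. A sum of null bubbles is null. Conversely, if $C+C'$ is null then so is $C$, because $(*)$ gives
$$T(W+C)=T\big(W+(N+1)C+NC'\big)=T(W+NC+NC')=T(W).$$

*Cutting.* Let a labelled patch $Y$ be cut into patches $Y_1,Y_2$ along a proper $(m-1)$-dimensional patch $E$ with a product neighborhood $P=E\times[-1,1]$. We show that $bY$ is null if and only if $bY_1$ and $bY_2$ are null.

Base $bY$ and $bP$ on their $Y_1$-sides, near the same point of $\partial E$ in a chamber, and add them at the same chamber of $K$. Their $Y_2$-sides are then half-balls with front $E\times[0,1]$. Exchanging these gives
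$$T(W+bY+bP)=T(W+bY_1+bY_2).$$
This proves the "if" part. By budding inside $bY$, the left side equals $T(W+bY)$. This proves the "only if" part.

*End of the proof.* Let $Y$ be admissible, and let $Q$ be a conical neighborhood of an interior point $y$. We show that $bQ$ is null. The type of $y$ is that of a point $x$ of $K$ lying in an open simplex of positive dimension. A conical neighborhood $Q'$ of $x$ has the form $E\times[0,1]$, so $bQ'$ is null by budding. If $m=2$, then $Q$ and $Q'$ are isomorphic as labelled patches, and we are done.

Let $m\ge3$. In each of $\operatorname{lk}y$ and $\operatorname{lk}x$ give a new color to one point of a chamber, choosing chambers with the same state in the common reduced graph. The marked links still have the same census. Fix $W$ and a chamber $p$ of $K$ with the corresponding state in $Z(K)$. Consider the following condition on a pattern $J$ on $S^{m-1}$:

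> There is exactly one marked point, it is surrounded by the color of $p$, and $T(W+_pb(\text{cone on }J))$ is true.

Here the apex has the color of $y$, and the mark indicates the base chamber and is then erased. The sum is defined by one formula from a rotation moving the mark to a pole and the radius of a punctured disc of constant color about it. Its value under $T$ does not depend on these choices, so we can quantify over them. Thus the condition is a query. By $2.1_{n-1}$ we get $T(W+bQ)=T(W+bQ')$, and so $bQ$ is null.

Finally realize $Y$ as a polyhedral pattern on a cube and extend it radially to $\mathbf R^m$. Every larger box carries a copy of $Y$. Cover a large box by the interiors of finitely many conical cubes $Q$. Choose a fine rectangular grid in general position with respect to the pattern and these cubes. Cuts along the grid hyperplanes then have product neighborhoods.

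Each grid cell in the large box is cut out of some $Q$, so its bubble is null. A copy of $Y$ is assembled from such cells by reversing cuts. Hence $bY$ is null. ∎

*Note 1.* By $2.2_n$, an insertion on $S^n$ changes the value of no query, since a homeomorphism of $M$ fixing the top extends by coning and joining. By lemma 1.2 an insertion therefore preserves the census. It also preserves the type of each point which lies in $\sigma$ or away from the place of modification. For this, give that point a new color and apply the preceding statement to the marked pattern.

*Note 2.* An insertion in $\operatorname{lk}x$ is induced by an insertion in a conical neighborhood of $x$. Use the same $K$ and $Y$ and the simplex $x*\sigma$, or the simplex $x$ if $K=\operatorname{lk}x$.

*Proof that $2.2_n$ and $2.3_{n-1}$ imply $2.3_n$.* Let $x_1,\dots,x_r$ be the points of $A$ whose types have finite multiplicity. Let $y_1,\dots,y_r$ be those of $B$, numbered so that $x_i$ and $y_i$ have the same type. By note 1, this description remains valid after the insertions below.

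Choose a state $z_i$ of $Z(\operatorname{lk}x_i)$, and let $\Phi_i$ be the formula given by $2.3_{n-1}$ for $\operatorname{lk}x_i$, $\operatorname{lk}y_i$ and $z_i$. Given $q$, take the corresponding codes $\mathfrak A_i\equiv_q\mathfrak B_i$, and set $N=2^q$. By note 2 we may assume that the links of $x_i$ and $y_i$ are the patterns defined by these codes.

*Collecting the points.* Choose a point $o$ in a chamber of $A$ of state $z$, and choose disjoint conical neighborhoods of the $x_i$. Join $o$ to the point $\infty$ of each link by arcs in general position, which lie outside the cones and meet only at $o$. If $n=2$, let them leave $o$ in the order of their indices. The walls crossed by the $i$-th arc spell a word $u_i$. Do the same in $B$, obtaining $v_i$. Both words label paths in $Z(A)$ from $z$ to $f_{x_i}(z_i)$. So $g_i=v_i\bar u_i$ labels a closed path at $z$.

For any path $w$ in $Z(A)$, a cube crossed by parallel walls spelling $w$ is an admissible patch. Indeed the type of a point in a chamber is determined by its state, the type of a point on a flat wall is determined by its edge, and all such types occur infinitely often in $A$. The double of this patch is a system of concentric spheres. If we insert it at a point of an arc and lead the arc through its center, then $w\bar w$ is inserted in the word of the arc.

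Do this in $A$ at the beginning of the $i$-th arc with $w=g_i^N$. Do it in $B$ at the end of the $i$-th arc with $w=\bar u_ig_i^N$. The words become
$$g_i^N\bar g_i^Nu_i\qquad\text{and}\qquad g_i^{N+1}\bar g_i^Nu_i .$$

The cones, a small ball about $o$, and thin neighborhoods of the arcs form a ball $X$ with bicollared boundary. We model it in the lower half-space together with $\infty$. Put $r$ boxes side by side in $(0,1)^{n-1}\times(-1,0]$, each with one face in the boundary hyperplane. The $i$-th box contains nested half-shells which spell the $i$-th word from the outside. Inside them is a pyramid, with apex of the color of $x_i$, over a suitably oriented and scaled copy of the pattern of $\Phi_i$. Outside the boxes we use the color of $z$.

Take the half-shells for $g_i$, $\bar g_i$ and $u_i$ as auxiliary data. Let the code $\mathfrak X$ be the ordered sum of the $\mathfrak A_i$ and of linear orders with one slot for each half-shell $g_i$ or $\bar g_i$. These slots give the radii. Define $\mathfrak X'$ from $B$ in the same way. Then $\mathfrak X\equiv_q\mathfrak X'$.

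One formula, independent of $q$, defines the model $X_\iota$ from a placement $\iota$ of either code. Let $\Sigma_\iota$ be its boundary pattern on $\mathbf R^{n-1}$. The family $X_\iota$ is trivial as in (i), by homeomorphisms of the half-space: move the half-shells radially and take cones of the homeomorphisms for the $\Phi_i$.

Fix placements $\iota_0$ of $\mathfrak X$ and $\iota_0'$ of $\mathfrak X'$, and normalize the trivializations to be the identity there. The closed complement of $X$ is a ball. So the present $A$ is isomorphic to $X_{\iota_0}\cup Y$, where $Y$ is a pattern on the upper half-space, constant outside a compact subset of $(0,1)^{n-1}\times[0,1)$. Likewise $B$ is isomorphic to $X_{\iota_0'}\cup Y'$. The patches $Y$ and $Y'$ contain none of the $x_i$ and $y_i$. Hence each of them is admissible for both $A$ and $B$. We add them to the auxiliary data.

*The codes.* Take $R=2^{q+1}+1$ rows and $2N+1$ columns. The first $N$ columns are of *kind* $\mathfrak X$, and the last $N$ are of kind $\mathfrak X'$. The middle column is of kind $\mathfrak X$ in $\mathfrak A$ and of kind $\mathfrak X'$ in $\mathfrak B$.

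The block $(i,j)$ consists of a left marker, a copy of the slots of the code of its kind, and a right marker. The blocks are ordered lexicographically, by rows first. Besides the order, the relations are the following.

- Being a left marker, being a right marker, and lying in the same row.
- The relations of each copied code, with the left marker of the block as an additional argument.
- The relation *next*, joining each slot of the block $(i,j)$ to the same slot of the block $(i+1,j)$.
- *Labels*, carried by all blocks of the last row and by all blocks of the first row except the middle one. They record the kind of the block. They also relate each copied slot $s$ to the constant $2+\iota_0(s)$ or $2+\iota_0'(s)$.

The constants are those of $\mathfrak X$ together with all the numbers used in labels.

We show $\mathfrak A\equiv_q\mathfrak B$. The second player always answers a slot by a slot in the same row, and has two strategies.

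The first strategy keeps the column. It answers markers, and slots outside the middle column, by themselves. For the other slots it follows one game for $\mathfrak X\equiv_q\mathfrak X'$, shared by all rows, in which the chosen constants are also played. It preserves all relations except possibly the labels of the last row.

The second strategy chooses the column by one game on the two ordered sequences of kinds. This game is won because the runs have lengths $N+1,N$ and $N,N+1$. The chosen column has the same kind, and the position within the block is kept. This strategy preserves all relations except possibly the labels of the first row.

The player uses the first strategy in rows $\le a$ and the second in rows $\ge b$, beginning with $a=1$ and $b=R$. When a row between them is chosen, the nearer of $a$ and $b$ is moved to that row. After $q$ rounds we still have $b-a\ge2$. So only the order relates slots treated by different strategies, and the order is preserved. This is a winning strategy.

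*The formula.* A placement gives to row $i$ a height $t_i$, the value of its first slot. It gives to the block $(i,j)$ the interval $I_{ij}$ between its markers and a placement $\iota_{ij}$ of its code.

Between heights $t_i$ and $t_{i+1}$, interpolate the intervals and the placements linearly. This is first-order by means of *next*, and the intervals of different columns remain disjoint. In the hyperplane where the last coordinate is $t$, put for each column the pattern $\Sigma_\iota$ of the interpolated placement, with its first coordinate compressed into the interpolated interval.

Above $t_R$, keep the intervals and interpolate to the placement $\iota_0$ or $\iota_0'$ recorded by the labels. Then close each column by a scaled copy of $Y$ or $Y'$, below height $1$. Between heights $0$ and $t_1$ do the same with the mirror images of $Y$ and $Y'$, except in the middle column. That column is recognized by its missing label, and it is closed by a scaled copy of $X_{\iota_{1,N+1}}$. Use the color of $z$ elsewhere, and shrink the whole pattern into the middle half of the cube. This describes a formula $\Phi$ which does not depend on $q$.

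The trivializations of the $X_\iota$, applied at each height, make each column a product between its two ends. Monotone changes of the first and last coordinates bring the intervals and heights to fixed positions. These changes can be damped to the identity in the margin of the cube. This proves (i).

For $\mathfrak A$, the middle column is now $X_{\iota_0}\cup Y$. The other columns are $N$ copies of $DY$ and $N$ copies of $DY'$, lying in the chamber of $\infty$. Adding them amounts to $2N$ insertions. The same holds for $\mathfrak B$, and (ii) follows. ∎

*Proof that $2.2_n$ and $2.3_n$ imply $2.1_n$.* Substitute $\Phi$ into a query $T$, and take $q$ from lemma 1.3 for the resulting sentence. This $q$ is chosen before the auxiliary sets, as that lemma permits. Take the codes of theorem 2.3. For some placements, $T$ has the same value on the two patterns they define. By note 1 these values are $T(A)$ and $T(B)$. ∎

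*Continued proof of theorem 2.1.* We have shown (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Thus a query depends only on the census. If the census is invariant under topological isomorphisms, then so is every query, and (3)$\Rightarrow$(1) follows from lemma 1.2. It remains to prove this invariance. Links are not topological invariants, so an argument is needed.

For a point $x$ of a pattern, let $d(x)$ be the largest $d$ such that an open neighborhood of $x$ is topologically of the form $\mathbf R^d\times F$, with colors depending only on the second factor. Translations of $\mathbf R^d$ preserve colors, orientation and chambers. The function $d$ is a topological invariant, and $d\ge d(x)$ near $x$. Also $d(x)$ is at least the dimension of the open simplex containing $x$.

For a pattern $K$ on $S^m$, let $K^j$ be the product of the open cone on $K$ with $\mathbf R^j$, the apex having any color. Its *axis* is $\{0\}\times\mathbf R^j$. The *sheet* over $v\in S^m$ is the oriented product of the open ray through $v$ with $\mathbf R^j$. The function $d$ is constant on the axis and on each sheet, and $d\ge j+1$ on the sheets. Call a sheet *thin* if $d=j+1$ on it. Thin sheets lie over vertices of a triangulation, so there are finitely many.

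*Statement.* Let $h$ be a topological isomorphism between the germs at $0$ of $K^j$ and $L^j$, where $m\ge1$. If $d(0)=j$, in which case $h$ preserves the axis, assume that $h$ preserves the orientation of the axis. Then $\operatorname{cs}K=\operatorname{cs}L$.

The invariance of the census is the case $j=0$, with a new color at the apex.

*Proof of the statement.* The chambers of a small ball about $0$ correspond to those of $K$. Every wall contains points lying over open $(m-1)$-simplexes, so the edges correspond too. Hence $h$ induces $G(K)\cong G(L)$, and $Z(K)=Z(L)$.

Next we find a bijection between the thin sheets. Corresponding sheets are to contain points with topologically isomorphic germs, by an isomorphism preserving the states and the orientation of the sheet.

If $d(0)\ge j+2$, there are no thin sheets. If $d(0)=j$, they are the local components of $\{d=j+1\}$. Then $h$ gives the bijection, and it preserves their orientations because it preserves that of their common boundary.

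Let $d(0)=j+1$. The set $D=\{d=j+1\}$ is the union of the axis and the thin sheets. In a splitting at $0$ it has the form $\mathbf R^{j+1}\times F_0$. It is a polyhedron of dimension $j+1$, so $F_0$ is locally path connected and contains no arc. Thus $F_0$ is discrete, and $D$ is a manifold near $0$. There are therefore exactly two thin sheets, and they give opposite orientations to $D$. Match them with those of $L^j$ according to the orientations. The required isomorphisms are obtained by composing $h$ with translations.

Let $m=1$. The thin sheets lie over the wall points of $K$. If there are none, $K$ and $L$ are constant of the same color. If $d(0)=j+1$, both are circles spelling $e\bar e$ for the same letter $e$. If $d(0)=j$, then $h$ preserves the two sides of each thin sheet, and hence their cyclic order. In all cases $K\cong L$.

Let $m\ge2$, and use induction on $m$. The germ at a point of the sheet over $v$ is $(\operatorname{lk}v)^{j+1}$. So corresponding thin sheets lie over points of the same type. Here the morphisms $f_v$ agree because the isomorphisms preserve states.

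Suppose that the sheet over $v$ is not thin. For reasons of dimension it has a point near $0$ whose image is off the axis. This image lies on a sheet over some $v'$, which is not thin either. By induction $v$ and $v'$ have the same type. Translations move the point over a disc of dimension $j+2$, and this disc meets infinitely many sheets. By induction again, the type has infinite multiplicity in $K$, and likewise in $L$. The same argument applies to $h^{-1}$. All remaining types are counted by the thin sheets. Hence $\operatorname{cs}K=\operatorname{cs}L$. ∎

*Proof of the complement.* The second assertion has just been proved. For the first, compute an oriented triangulation compatible with the colors. The graph $G(A)$ is read from the simplexes of dimensions $n$ and $n-1$, and $Z(A)$ is computed by lemma 1.1. The type of each open simplex is computed recursively from the link of its barycenter. A type has infinite multiplicity exactly when it occurs on a simplex of positive dimension. Otherwise we count vertices. ∎

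## §3. Subsets of Euclidean space

In this section we return to subsets of $\mathbf R^n$. A sentence about them which is invariant under orientation-preserving homeomorphisms gives a query on $S^n$: require that exactly one point has the color of $\infty$, rotate it to the pole, and apply the sentence. Conversely a query gives such a sentence by stereographic projection. So theorem 2.1 and its complement apply to finite families in $\mathbf R^n$. Homeomorphisms which reverse orientation are handled as follows.

**Corollary 3.1.** *Two finite families $A,B$ of semialgebraic subsets of $\mathbf R^n$ satisfy the same sentences invariant under all homeomorphisms if and only if $A$ has the census of $B$ or of its mirror image $\bar B$. This is decidable for families defined over $\mathbf Q$.*

*Proof.* Sufficiency follows from theorem 2.1. If the condition fails, some query $T$ is true on $A$ and false on $B$ and $\bar B$. The sentence saying that $T$ holds for a family or for its mirror image separates $A$ from $B$. By the complement it is invariant under all homeomorphisms. ∎

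**Corollary 3.2.** *For a single closed set in $\mathbf R^n$, $n\ge2$, the graphs $Z$ and the morphisms $f_x$ can be omitted at every stage of the definition of the census. In particular, suppose that for two closed sets there is a bijection of $S^n$, fixing $\infty$, under which corresponding points have isomorphic germs. Then no query separates the two sets.*

*Proof.* The only letters are $(\text{out},\text{in},\text{in})$, its reverse, and $s=(\text{out},\text{in},\text{out})$. Since $s=\bar s$, condition (b) makes every edge labelled $s$ a loop. By (a) and connectedness, $Z$ then has at most one state of each color. So $Z$ is determined by the kinds of chambers and walls that occur, and morphisms into it are determined by colors. The links are again closed sets, so the same holds for them. ∎

For $n=2$ this is the theorem of [K-P-V]. It also shows that any two non-empty compact Nash submanifolds of $\mathbf R^n$, without boundary and of the same dimension $k$ with $0<k<n$, are equivalent. Thus no query detects their knotting, linking, orientability or cobordism class.

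**Remark 3.3.** The proof of lemma 1.3 uses only o-minimality. Hence theorem 2.1 remains true if sentences may use any o-minimal expansion of the real field. For example, the exponential function does not help to separate semialgebraic sets topologically.

*Example.* Equivalent sets need not have the same germs. Let $n\ge3$, and let $X$ be the union of two round $(n-1)$-spheres touching at one point. The link of this point is a pair of disjoint $(n-2)$-spheres in $S^{n-1}$, which has the same census as a single one. So $X$ is equivalent to a single sphere.

Conversely the germs do not suffice for general families, as Grohe and Segoufin [G-Se] found in the plane. Let $n\ge2$ and $k\ge1$. Divide $\mathbf R^n$ by $3k$ concentric spheres, and color the regions $0,1,2,0,1,2,\dots,0$ from the outside. Give each sphere the color just inside it. The resulting patterns $A_k$ have the same germs with the same multiplicities.

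The graph $G(A_k)$ is a path of length $3k$ satisfying (a), and no letter in it equals its reverse. A path in it is therefore closed exactly when its word is trivial in the free group on the three inward letters. This group has no torsion, so (b) holds as well. Hence $Z(A_k)$ has $3k+1$ states, and the $A_k$ are pairwise inequivalent.
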